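\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\alt}{\omega_{\rm alt}}
\newcommand{\free}{\mathbf{0}}

\begin{document}

\title{Wetting without interfaces: a short proof that\\ Dyson models lack the $g$-measure property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bissacot, Endo, van Enter and Le Ny that low-temperature Gibbs measures of Dyson models are not $g$-measures. It uses only the FKG and Griffiths inequalities and the existence of a phase transition. The interface estimates of the original proof are replaced by the observation that a wall of minus spins, extended by one more minus spin, is a translate of itself. The proof covers every Gibbs measure, every decay exponent $1<\alpha\le2$, and every $\beta>2^\alpha\beta_c$.
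\end{abstract}

\section{Introduction}

The Dyson model is the ferromagnetic Ising chain with couplings $|i-j|^{-\alpha}$. It orders at low temperature when $1<\alpha\le 2$ \cite{Dys,FS}. The conditional law of a spin given both its past and its future is continuous in the conditioning, and one may ask whether this remains true given the past alone, that is, whether the Gibbs measures are $g$-measures. The two notions were compared by Fern\'andez and Maillard \cite{FM}, and a $g$-measure which is not Gibbs was found in \cite{FGM}. Bissacot, Endo, van Enter and Le Ny \cite{BEEL} settled the other direction. They showed\footnote{We refer throughout to the May 2017 arXiv version of \cite{BEEL}.} that for $3-\frac{\log 3}{\log 2}<\alpha<2$ and low enough temperature, the one-sided conditional probabilities are essentially discontinuous at the alternating configuration.

The mechanism they identified is wetting: a long frozen interval of minuses imposes the minus phase next to it, even inside the plus phase, and even across an alternating block. They derive this from the interface localisation theorem of Cassandro, Merola, Picco and Rozikov \cite{CMPR}, which requires long-range contours and a cluster expansion. The later accounts we know of \cite{LN,ELP} take the same route. The review \cite{ELP} states the conclusion for $1<\alpha<2$ at very low temperature, and notes that the argument fails at $\alpha=2$.

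We keep from \cite{BEEL} the alternating configuration, the fact that its interaction with the future is bounded, and the idea that wetting causes the discontinuity. What is new is the proof of wetting. Next to an infinite wall of minuses, the probability that the first $k$ spins are minus is exactly $p^k$ for some $p$, because each new minus spin merely translates the wall. The boundary condition at $+\infty$ can change this probability only by a factor $e^{o(k)}$. Hence it cannot change $p$, and the wall alone decides the phase.

The other ingredient is that, without a wall, the half-line has two phases. This is due to Johansson, \"Oberg and Pollicott \cite{JOP}, and we reprove it in a few lines. We need no contours, expansions, interface estimates or global specifications, and no classification of the Gibbs measures. The range of parameters becomes explicit and includes $\alpha=2$.

\section{Definitions, notation and main result}

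\subsection{Dyson models}

Let $\Omega=\{-1,+1\}^{\Z}$, $\beta>0$, and $J(r)=r^{-\alpha}$ for $r\ge1$, with $1<\alpha\le2$. For finite $\Lambda\subset\Z$ and $\tau\in\Omega$, let $\gamma_\Lambda[\,\cdot\,|\tau]$ be the probability measure on the configurations $\sigma$ equal to $\tau$ outside $\Lambda$, with weights proportional to
\begin{equation}\label{spec}
\exp\Big(\beta\sum_{i<j,\ \{i,j\}\cap\Lambda\ne\emptyset}J(j-i)\,\sigma_i\sigma_j\Big).
\end{equation}
Square brackets denote both probabilities and expectations. A probability measure $\mu$ on $\Omega$ is a \emph{Gibbs measure} if, for each finite $\Lambda$, its conditional law given the spins outside $\Lambda$ is $\gamma_\Lambda$. Such a measure gives positive mass to every nonempty cylinder. The plus and minus phases are $\mu^\pm=\lim_{\Lambda\uparrow\Z}\gamma_\Lambda[\,\cdot\,|\pm]$, and the spontaneous magnetisation is $m(\beta)=\mu^+[\sigma_0]$.

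We quote three classical results. The first two concern finitely many Ising spins with nonnegative pair couplings and site-dependent fields, where frozen boundary spins count as fields (see \cite[Chapter 3]{FV}).
\begin{itemize}
\item \emph{FKG.} The expectation of an increasing function is nondecreasing in each field.
\item \emph{Griffiths.} If all fields are nonnegative, the expectation of each spin is nondecreasing in each coupling and each field.
\item \emph{Phase transition} \cite{Dys,FS}. There is $\beta_c=\beta_c(\alpha)<\infty$ such that $m(\beta)=0$ for $\beta<\beta_c$ and $m(\beta)>0$ for $\beta>\beta_c$.
\end{itemize}

\subsection{Gibbs measures and $g$-measures}

A \emph{past} is a configuration $\omega=(\omega_i)_{i<0}$. Pasts carry the product topology, and $\F_{<0}$ is the $\sigma$-algebra generated by the spins at negative sites.

\begin{definition}
A probability measure $\mu$ on $\Omega$ is a \emph{$g$-measure} if, for $s=\pm1$, the conditional probability $\mu[\sigma_0=s|\F_{<0}]$ has a version which is a positive continuous function of the past. A conditional probability is \emph{essentially discontinuous} at $\omega$ if all its versions are discontinuous at $\omega$.
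\end{definition}

The alternating past is $(\alt)_i=(-1)^i$. For $N>L\ge1$, consider the cylinders
$$
\Nb^{\pm}_{N,L}=\big\{\omega:\ \omega_i=(-1)^i\text{ for }-L\le i<0,\quad \omega_i=\pm1\text{ for }-N\le i<-L\big\}.
$$

\begin{lemma}\label{key}
Let $1<\alpha\le2$ and $\beta>2^\alpha\beta_c$. There are numbers $a<b$ such that, for every $L\ge1$, all sufficiently large $N$, and every Gibbs measure $\mu$,
$$
\mu[\sigma_0|\F_{<0}]\le a\quad\text{a.s.\ on }\Nb^-_{N,L},
\qquad
\mu[\sigma_0|\F_{<0}]\ge b\quad\text{a.s.\ on }\Nb^+_{N,L}.
$$
\end{lemma}

Both cylinders have positive measure, and any given neighbourhood of $\alt$ contains them once $L$ is large. Since $\mu[\sigma_0=s|\F_{<0}]=\frac12(1+s\,\mu[\sigma_0|\F_{<0}])$, every version of this conditional probability oscillates by at least $(b-a)/2$ on every neighbourhood of $\alt$. The main result follows.

\begin{theorem}\label{main}
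Let $1<\alpha\le2$ and $\beta>2^\alpha\beta_c$. For every Gibbs measure $\mu$ of the Dyson model, in particular for $\mu^+$ and $\mu^-$, the conditional probabilities $\mu[\sigma_0=\pm1|\F_{<0}]$ are essentially discontinuous at $\alt$. Hence no Gibbs measure is a $g$-measure.
\end{theorem}

{\bf Remark 1:} The estimates which \cite{BEEL} takes from \cite{CMPR} assume a large nearest-neighbour coupling. Our proof applies unchanged to any $J(1)\ge1$, with $m$ and $\beta_c$ still referring to the model with $J(1)=1$.

\subsection{The half-line with a frozen past}\label{half}

A past $\omega$ acts on $\Z_+=\{0,1,2,\dots\}$ through the fields
$$
h_x(\omega)=\sum_{k\ge1}J(x+k)\,\omega_{-k},\qquad x\ge0.
$$
Each $h_x$ is continuous and increasing in $\omega$. We write $+$ and $-$ for the constant pasts. We also allow the \emph{free} past $\free$, for which all fields vanish.

For $n\ge1$, let $\nu^\pm_{\omega,n}$ be the probability measure on $\{-1,+1\}^{\Z_+}$ under which $\sigma_x=\pm1$ for all $x\ge n$, with weights proportional to
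\begin{equation}\label{nu}
\exp\Big(\beta\sum_{0\le x<n}\sigma_x\Big(h_x(\omega)+\sum_{y>x}J(y-x)\,\sigma_y\Big)\Big).
\end{equation}
This is $\gamma_{[0,n)}$ with boundary condition $\omega$ on the left and $\pm$ on the right. Write $\nu\preceq\nu'$ if $\nu[f]\le\nu'[f]$ for all continuous increasing $f$. Conditioning on $\sigma_n$ and applying FKG gives
$$
\nu^-_{\omega,n}\preceq\nu^-_{\omega,n+1}\preceq\nu^+_{\omega,n+1}\preceq\nu^+_{\omega,n}.
$$
So the weak limits $\nu^\pm_\omega=\lim_n\nu^\pm_{\omega,n}$ exist, and $\nu^-_\omega\preceq\nu^+_\omega$. They are the constrained measures of \cite{FP,BEEL}. Put
$$
M_n^\pm(\omega)=\nu^\pm_{\omega,n}[\sigma_0],\qquad
M^\pm(\omega)=\nu^\pm_\omega[\sigma_0],\qquad
D(\omega)=M^+(\omega)-M^-(\omega)\ge0.
$$
The functions $M_n^\pm$ are continuous in $\omega$. By FKG, both $M_n^\pm$ and $M^\pm$ are increasing in $\omega$. The gap $D(\omega)$ measures the influence of the boundary condition at $+\infty$.

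If $\tau\in\Omega$ has past $\omega$, then $M_n^-(\omega)\le\gamma_{[0,n)}[\sigma_0|\tau]\le M_n^+(\omega)$, again by FKG. Taking conditional expectations given $\F_{<0}$, we obtain for every Gibbs measure $\mu$ and every $n$
\begin{equation}\label{sandwich}
M_n^-\le\mu[\sigma_0|\F_{<0}]\le M_n^+\qquad\mu\text{-a.s.}
\end{equation}

\subsection{Phase transition on the half-line}

In \cite[Theorem 1]{JOP}, the half-line is shown to order for $\beta>8\beta_c$ by folding $\Z$ onto $\Z_+$ in the random-cluster representation. We use a one-to-one variant of the folding, for which Griffiths' inequality suffices.

\begin{proposition}\label{order}
If $\beta>2^\alpha\beta_c$, then $D(\free)>0$.
\end{proposition}

\begin{proof}
Define a bijection $\varphi:\Z\to\Z_+$ by $\varphi(i)=2i$ for $i\ge0$ and $\varphi(i)=2|i|-1$ for $i<0$. It fixes $0$, maps $[-n,n]$ onto $[0,2n]$, and satisfies
$$
|\varphi(i)-\varphi(j)|\le2|i-j|.
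$$
Indeed, equality holds if $i,j\ge0$ or $i,j<0$, and otherwise the left side is at most $2|i|+2|j|=2|i-j|$.

Under $\nu^+_{\free,2n+1}$, the relabelled spins $(\sigma_{\varphi(i)})_{i\in\Z}$ therefore form an Ising model in $[-n,n]$ with plus boundary condition and couplings
$$
\beta J(|\varphi(i)-\varphi(j)|)\ge2^{-\alpha}\beta\,|i-j|^{-\alpha}.
$$
Applying Griffiths' inequality and letting $n\to\infty$, we get $M^+(\free)\ge m(2^{-\alpha}\beta)>0$. By spin-flip symmetry, $D(\free)=2M^+(\free)$.
\end{proof}

\section{Entropic repulsion -- Complete wetting}

We now show that next to a constant past, the boundary condition at $+\infty$ is not felt. This takes the place of the interface analysis in \cite{BEEL,CMPR}.

\begin{proposition}\label{wet}
For every $\beta>0$, we have $D(-)=D(+)=0$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat the minus past. Let
$$
A_k=\{\sigma_0=\dots=\sigma_{k-1}=-1\},\qquad p_\pm=\nu^\pm_-[A_1].
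$$
Conditioning $\nu^\pm_{-,n}$ on $A_j$, with $j<n$, makes every spin to the left of $j$ a minus. Since the couplings are translation invariant, the conditional law of $(\sigma_{j+x})_{x\ge0}$ is $\nu^\pm_{-,n-j}$. Thus, for $n\ge k$,
\begin{equation}\label{power}
\nu^\pm_{-,n}[A_k]=\prod_{j=0}^{k-1}\nu^\pm_{-,n-j}[A_1]\ \longrightarrow\ p_\pm^{\,k}\qquad(n\to\infty).
\end{equation}

The total coupling between $[0,k)$ and $[k,\infty)$ is
$$
B_k=\sum_{r=1}^k\ \sum_{t\ge r}J(t)=o(k),
$$
because the inner sum tends to $0$ as $r\to\infty$. Changing the spins in $[k,\infty)$ changes each weight (\ref{spec}) for $\Lambda=[0,k)$, and hence also their sum, by a factor between $e^{-2\beta B_k}$ and $e^{2\beta B_k}$. So for any $\tau,\tau'\in\Omega$ whose past is $-$,
$$
\gamma_{[0,k)}[A_k|\tau]\le e^{4\beta B_k}\,\gamma_{[0,k)}[A_k|\tau'].
$$
For $n\ge k$, both $\nu^-_{-,n}[A_k]$ and $\nu^+_{-,n}[A_k]$ are averages of such conditional probabilities. By (\ref{power}),
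$$
p_-^{\,k}\le e^{4\beta B_k}\,p_+^{\,k}.
$$
Taking $k$-th roots and letting $k\to\infty$ gives $p_-\le p_+$. Hence $0\le D(-)=2(p_--p_+)\le0$.
\end{proof}

\section{Lack of the $g$-measure property: proof}

To pass from the pasts $\free$, $+$ and $-$ to the ones we need, we use that a bounded change of energy cannot open a gap. The argument combines two standard ideas: ordered states with equal magnetisations coincide \cite{LM}, and finite-energy perturbations give equivalent states \cite{BLP}.

\begin{lemma}\label{finite}
If $\sum_{x\ge0}|h_x(\omega')-h_x(\omega)|<\infty$, then $D(\omega)=0$ if and only if $D(\omega')=0$.
\end{lemma}

\begin{proof}
Suppose that $D(\omega)=0$. We first show that $\nu^+_\omega=\nu^-_\omega$. Consider the continuous function
$$
G(\sigma)=\sigma_0+\tanh\Big(\beta h_0(\omega)+\beta\sum_{y\ge1}J(y)\,\sigma_y\Big).
$$
Under $\nu^\pm_{\omega,n}$, the second term is the conditional expectation of $\sigma_0$ given the other spins. Letting $n\to\infty$ gives $\nu^\pm_\omega[G]=2M^\pm(\omega)$, so $\nu^+_\omega[G]=\nu^-_\omega[G]$.

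Since $J>0$ and the argument of $\tanh$ is bounded, raising the spin at a site $y\ge0$ raises $G$ by at least some constant $c_y>0$. Hence, if $f$ depends on finitely many spins, both $G+\varepsilon f$ and $G-\varepsilon f$ are increasing for small $\varepsilon>0$. Applying $\nu^-_\omega\preceq\nu^+_\omega$ to these two functions gives $\nu^-_\omega[f]=\nu^+_\omega[f]$, as claimed.

Now let $V(\sigma)=\beta\sum_{x\ge0}(h_x(\omega')-h_x(\omega))\,\sigma_x$, which is bounded and continuous by hypothesis. By (\ref{nu}),
$$
M_n^\pm(\omega')=\frac{\nu^\pm_{\omega,n}[\sigma_0e^V]}{\nu^\pm_{\omega,n}[e^V]},
$$
since the terms of $V$ with $x\ge n$ are frozen and cancel. As $\nu^+_\omega=\nu^-_\omega$, the limit as $n\to\infty$ is the same for both signs, so $D(\omega')=0$. The converse follows by exchanging $\omega$ and $\omega'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Since $J$ is decreasing, the alternating series bound gives $|h_x(\alt)|\le J(x+1)$, which is summable in $x$. By Proposition \ref{order} and Lemma \ref{finite}, $D(\alt)>0$. Choose $a,b$ with
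$$
M^-(\alt)<a<b<M^+(\alt).
$$

Fix $L$, and let $\eta^\pm$ be the past which equals $\alt$ on $[-L,-1]$ and $\pm1$ at all sites further left. It differs from the constant past $\pm$ at no more than $L$ sites, so
$$
\sum_{x\ge0}|h_x(\eta^\pm)-h_x(\pm)|\le2L\sum_{r\ge1}J(r)<\infty.
$$
By Proposition \ref{wet} and Lemma \ref{finite}, $D(\eta^\pm)=0$. Since $\eta^-\le\alt\le\eta^+$, monotonicity gives
\begin{align*}
M^+(\eta^-)&=M^-(\eta^-)\le M^-(\alt)<a,\\
M^-(\eta^+)&=M^+(\eta^+)\ge M^+(\alt)>b.
\end{align*}
Fix $n$ so large that $M_n^+(\eta^-)<a$ and $M_n^-(\eta^+)>b$. The functions $M_n^\pm$ are continuous, and $\Nb^\pm_{N,L}$ is the set of pasts agreeing with $\eta^\pm$ on $[-N,-1]$. So for all large $N$,
$$
M_n^+<a\ \text{ on }\Nb^-_{N,L},\qquad M_n^->b\ \text{ on }\Nb^+_{N,L}.
$$
Together with (\ref{sandwich}), this proves Lemma \ref{key}, and with it Theorem \ref{main}.
\end{proof}

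{\bf Remark 2:} Since $M_n^-\le M^+\le M_n^+$, the last display also gives $M^+(\omega^+)-M^+(\omega^-)>b-a$ for \emph{all} $\omega^\pm\in\Nb^\pm_{N,L}$. This is the pointwise estimate of \cite[Lemma 1]{BEEL}. As $N$ may be taken arbitrarily large, the condition $LN^{1-\alpha}=o(1)$ stated there can be met.

\section{Final remarks and open questions}

Nothing in this section is needed for Theorem \ref{main}.

The assumption on $\beta$ served only to ensure that $D(\free)>0$. This condition is also necessary for the failure of the $g$-measure property. Ding, Song and Sun \cite{DSS} proved that in a finite Ising ferromagnet, for arbitrary fields $u$ and nonnegative fields $v$,
$$
\langle\sigma_0\rangle_{u+v}-\langle\sigma_0\rangle_{u-v}\le\langle\sigma_0\rangle_{v}-\langle\sigma_0\rangle_{-v}.
$$
Taking for $u$ the fields of the past and for $v$ those of the pluses in $[n,\infty)$, we get $D(\omega)\le D(\free)$ for every $\omega$. So if $D(\free)=0$, then $M^+=M^-$ is both a decreasing and an increasing limit of continuous functions, and is therefore continuous. It is a version of $\mu[\sigma_0|\F_{<0}]$ by (\ref{sandwich}), and its absolute value is at most $\tanh(2\beta\sum_rJ(r))<1$. Thus the Gibbs measures are $g$-measures exactly when the free half-line has no spontaneous magnetisation.

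Griffiths' inequality gives $D(\free)\le2m(\beta)$, so the $g$-measure property holds for $\beta<\beta_c$. For $1<\alpha<2$, a preprint of Berger, Johansson and \"Oberg \cite{BJO} shows that the random-cluster models on $\Z_+$ and on $\Z$ have the same critical point. Using that result in place of Proposition \ref{order} extends Theorem \ref{main} to all $\beta>\beta_c$ for these exponents. For $\alpha=2$, our argument leaves the range $\beta_c\le\beta\le4\beta_c$ undecided.

Finally, our wetting argument is qualitative. It does not say how large $N$ must be in terms of $L$, and it does not bound the length of the region wetted by a finite wall, for which \cite{BEEL} obtains a lower bound at very low temperature. It would be interesting to know whether the product formula in (\ref{power}) can give such bounds.

\end{document}
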